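\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\h}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Asymptotic equivalence for mixed quantum states\\ with arbitrary spectrum and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
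\maketitle

\begin{abstract}
We construct channels that turn $n$ copies of a mixed quantum state into quantum Gaussian white noise and back. Around a state of rank $r$, on a neighbourhood of relative radius $\delta$, the error is at most $Cr^2\delta^{1/3}$. The constant depends neither on $n$, nor on the dimension, nor on the eigenvalues. At a fixed state of finite rank, asymptotic equivalence holds if and only if $\delta\to0$. Approximation spaces extend the construction to infinite rank. In particular, every quantum model that is differentiable in quadratic mean is locally asymptotically normal in the strong sense of Le Cam's distance.
\end{abstract}

{\small\noindent{\it Key words and Phrases:} quantum Le Cam distance, local asymptotic normality, quantum white noise, approximation space, Cholesky factor, random purification.}

\section{Introduction}

The basic experiment of quantum statistics consists of $n$ identically prepared systems in an unknown state. As in classical statistics, one would like to replace it by a Gaussian shift, where optimal procedures are much easier to find. The strongest justification for doing so is a pair of physical transformations, not depending on the parameter, which convert the two experiments into each other with a small error in trace norm. This is the quantum form of the asymptotic equivalence of Brown and Low (1996) and Nussbaum (1996). For parametric models it is known as strong local asymptotic normality.

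Such transformations were found for qubits by Gu\c t\u a and Kahn (2006). Kahn and Gu\c t\u a (2009) treat faithful states with distinct eigenvalues in a fixed finite dimension, allowing rotations of the eigenbasis of size $n^{-1/2+\beta}$, $\beta<1/9$. Lahiry and Nussbaum (2024) admit lower rank, again in finite dimension and with distinct nonzero eigenvalues. In infinite dimension, Butucea, Gu\c t\u a and Nussbaum (2018) prove equivalence with quantum white noise on shrinking neighbourhoods of a pure state. The weak theories of Gu\c t\u a and Jen\v cov\'a (2007), Yamagata, Fujiwara and Gill (2013) and Fujiwara and Yamagata (2023) dispense with distinct eigenvalues, but they do not provide the transformations. To our knowledge it has remained open whether the strong statement holds at an arbitrary state, and whether the white noise approximation extends from pure to mixed states. We answer both questions in the affirmative. Our bound is uniform in the spectrum, so that eigenvalues may coincide, nearly coincide or tend to zero with $n$. At a fixed state of finite rank the neighbourhoods may shrink arbitrarily slowly, which is best possible.

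The method comes from the treatment of random design regression by Rei\ss\ (2008), who builds on Brown, Cai, Low and Zhang (2002). A square root of a positive operator is determined only up to a unitary factor, and this factor does not affect white noise. Rei\ss\ selects the triangular root given by the Gram--Schmidt procedure, which respects the ordering of the frequencies, and treats low and high frequencies separately. We apply this to the square roots of the unknown state, with small eigenvalues in the role of high frequencies. Access to a square root is provided by the random purification channel of Tang, Wright and Zhandry (2025), which Pelecanos, Spilecki, Tang and Wright (2025) have used to reduce mixed to pure state tomography.

Section 2 defines the experiments and collects the known transitions that we need. Section 3 introduces approximation spaces and reduces the problem to finite rank. Section 4 contains the two-level construction and the main theorem, followed by its consequences for parametric models, Sobolev classes and global equivalence.

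\section{Isometric transitions}

\subsection{General theory}

An experiment is a family of normal states on a von Neumann algebra. A channel is the predual of a normal, unital, completely positive map. We write $\norm{\cdot}_{TV}$ for one half of the predual norm, which for density operators is the trace norm. The deficiency of $(\sigma_\psi)_{\psi\in\cF}$ with respect to $(\sigma'_\psi)_{\psi\in\cF}$ is $\inf_T\sup_{\psi\in\cF}\norm{T\sigma_\psi-\sigma'_\psi}_{TV}$, the infimum being taken over channels. The Le Cam distance $\Delta_\cF$ is the larger of the two deficiencies. The state given by a unit vector $\xi$ is denoted by $[\xi]$, and $a\lesssim b$ means $a\le Cb$ with a numerical constant $C$.

Let $\rho_0$ be a density operator on a separable complex Hilbert space $\cH$. On $\cK:=(\ker\rho_0)^\perp$ we fix an orthonormal eigenbasis $(e_j)$ with eigenvalues $p_1\ge p_2\ge\cdots>0$. Let $\h$ be the space of Hilbert--Schmidt operators from $\cK$ to $\cH$, with scalar product $\ip fg=\tr(f^*g)$ and norm $\norm\cdot_2$. The operator norm is $\norm\cdot$. We put $\psi_0:=\rho_0^{1/2}|_\cK$.

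A unit vector $\psi\in\h$ is a square root of the state $\rho_\psi:=\psi\psi^*$. Under the identification $\h=\cH\otimes\overline\cK$ it is also a purification: $\rho_\psi$ is the partial trace of $[\psi]$. For every unitary $U$ on $\cK$ we have $\rho_{\psi U}=\rho_\psi$.

\begin{definition}
For a class $\cF$ of unit vectors in $\h$, the experiment $\E_n$ consists of the states $\rho_\psi^{\otimes n}$, $\psi\in\cF$.
\end{definition}

The symmetric Fock space $\Gamma(\h)$ contains the coherent vectors
\[ \Omega(h):=e^{-\norm h_2^2/2}\bigoplus_{k\ge0}\frac{h^{\otimes k}}{\sqrt{k!}},\qquad h\in\h. \]
The Weyl operators $W(f)=e^{i\Phi(f)}$, $f\in\h$, satisfy
\begin{align}
W(f)W(g)&=e^{-i\im\ip fg}W(f+g),\label{weyl}\\
\ip{\Omega(h)}{W(f)\Omega(h)}&=\exp\big(2i\re\ip fh-\tfrac12\norm f_2^2\big),\label{char}
\end{align}
see Parthasarathy (1992). Let $\mathcal L\subset\h$ be the closure of the real subspace $\{X\psi_0: X=X^*\text{ bounded on }\cH\}$. Let $\cM$ be the von Neumann algebra generated by $W(f)$, $f\in\mathcal L$, and let $\omega_h$ be the restriction of $[\Omega(h)]$ to $\cM$.

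\begin{definition}
For real $n\ge0$, the quantum white noise experiment $\G_n$ consists of the states $\omega_{\sqrt n(\psi-\psi_0)}$, $\psi\in\cF$.
\end{definition}

\begin{remark}
This is the Gaussian model of the quantum central limit theorem. The observables $\Phi(X\psi_0)$ are normally distributed with variance $\tr(\rho_0X^2)$ and have commutators $\tr(\rho_0[X,X'])$. To first order in $\psi-\psi_0$ their means are $\sqrt n\tr(X(\rho_\psi-\rho_0))$. Each pair of distinct eigenvalues $p>p'\ge0$ contributes a displaced thermal mode with mean photon number $p'/(p-p')$, and each pair of equal positive eigenvalues contributes two classical variables. For diagonal $\psi$ we recover the discrete form of Nussbaum's model, in which the root of the density is observed at noise level $1/(2\sqrt n)$.
\end{remark}

Computing scalar products of the vectors involved gives
\begin{equation}\label{lip}
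\norm{\rho_\psi^{\otimes n}-\rho_\varphi^{\otimes n}}_{TV}\le\sqrt n\norm{\psi-\varphi}_2,\qquad
\norm{[\Omega(g)]-[\Omega(h)]}_{TV}\le\norm{g-h}_2.
\end{equation}
If $A$ is a bounded skew-Hermitian operator on $\cK$, then $\ip{X\psi_0}{\psi_0A}=\tr(\psi_0^*X\psi_0A)$ is purely imaginary for $X=X^*$. By \eqref{char},
\begin{equation}\label{gauge}
\omega_{h+\psi_0A}=\omega_h.
\end{equation}
This is the linearised version of $\rho_{\psi U}=\rho_\psi$.

We use four standard operations on coherent states, cf.\ Holevo (2012). Throughout, $Z$ has independent standard complex Gaussian coordinates, so that $E[e^{2i\re\ip fZ}]=e^{-\norm f_2^2}$.
\begin{itemize}
\item[(a)] Coherent vectors factorise over orthogonal sums. The maps $[\Omega(g)]\mapsto[\Omega(g+g_0)]$ and $[\Omega(g)]\mapsto[\Omega(Jg)]$, with $g_0$ a fixed vector and $J$ a fixed complex-linear isometry or orthogonal projection, are realised by channels.
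\item[(b)] In finite dimension, the heterodyne measurement of $[\Omega(g)]$ has outcome $g+Z$.
\item[(c)] For a unit vector $\varphi$, the average of $[\Omega(e^{i\theta}\sqrt m\varphi)]$ over a uniform phase $\theta$ equals $E[[\varphi^{\otimes N}]]$ with $N\sim\text{Poisson}(m)$. Counting the particles in $[\Omega(\sqrt m\varphi)]$ yields $N$ and $[\varphi^{\otimes N}]$.
\item[(d)] Let $\eps\in(0,1)$ and $\kappa=\sqrt{1-\eps}$. In complex dimension $k$, the quantum-limited amplifier maps $[\Omega(\kappa g)]$ to the translate by $g$ of a product of $k$ thermal states, each with vacuum weight $1-\eps$. The distance of this state from $[\Omega(g)]$ is $1-(1-\eps)^k\le k\eps$.
\end{itemize}

\subsection{Pure states}

The isometry of Butucea, Gu\c t\u a and Nussbaum (2018) allows us to change the number of copies of a pure state close to $\psi_0$.

\begin{proposition}\label{copies}
For all integers $k,l\ge0$ there is a channel $T_{k,l}$ such that for all unit vectors $\varphi\in\h$
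\[ \norm{T_{k,l}[\varphi^{\otimes k}]-[\varphi^{\otimes l}]}_{TV}\le\big(3+|\sqrt k-\sqrt l|\big)\norm{\varphi-\psi_0}_2. \]
\end{proposition}

\begin{proof}
After multiplication by a phase, $\varphi$ takes the form $c\psi_0+v$ with $c\ge0$ and $v\perp\psi_0$, and $\norm v_2$ is at most the original distance $\norm{\varphi-\psi_0}_2$. Deleting the factors $\psi_0$ defines an isometry $J_k$ from the $k$-th symmetric power of $\h$ into $\Gamma(\psi_0^\perp)$, with
\[ J_k\varphi^{\otimes k}=\bigoplus_{j=0}^k\binom kj^{1/2}c^{k-j}v^{\otimes j}. \]
Thus $\norm{J_k\varphi^{\otimes k}-\Omega(\sqrt kv)}^2=\sum_j(\sqrt{b_j}-\sqrt{\pi_j})^2$, where $(b_j)$ is the binomial law with parameters $k$ and $\norm v_2^2$, and $(\pi_j)$ is the Poisson law with the same mean. Their total variation distance is at most $\norm v_2^2$ (Barbour and Hall 1984), so the sum is at most $2\norm v_2^2$. Let $T_{k,l}$ be $J_k$ followed by a channel that inverts $J_l$ on its range. By \eqref{lip} the error is at most $(2\sqrt2+|\sqrt k-\sqrt l|)\norm v_2$.
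\end{proof}

\subsection{Random purification}

The next result is due to Tang, Wright and Zhandry (2025). We recall the argument to show that $\cH$ may have infinite dimension.

\begin{proposition}\label{purify}
If $\dim\cK<\infty$, there is a channel mapping $\rho_\psi^{\otimes n}$ to $\int[(\psi U)^{\otimes n}]\,dU$ for all unit vectors $\psi\in\h$. Here $dU$ is the Haar probability on the unitary group of $\cK$.
\end{proposition}

\begin{proof}
Decompose $\cH^{\otimes n}=\bigoplus_\lambda\cH_\lambda\otimes P_\lambda$ and $\overline\cK^{\otimes n}=\bigoplus_\lambda\cK_\lambda\otimes P_\lambda$ along the irreducible representations $P_\lambda$ of the symmetric group. The invariant vectors in $P_\lambda\otimes P_{\lambda'}$ vanish for $\lambda\ne\lambda'$ and are the multiples of a maximally entangled unit vector $\iota_\lambda$ for $\lambda=\lambda'$. Hence $\psi^{\otimes n}=\bigoplus_\lambda\xi_\lambda\otimes\iota_\lambda$ with $\xi_\lambda\in\cH_\lambda\otimes\cK_\lambda$. Let $\sigma_\lambda$ be the unnormalised marginal of $\xi_\lambda$ on $\cH_\lambda$. By Schur--Weyl duality the nonzero $\cK_\lambda$ are inequivalent irreducible representations of the unitary group. Therefore
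\[ \rho_\psi^{\otimes n}=\bigoplus_\lambda\sigma_\lambda\otimes\frac1{\dim P_\lambda},\qquad
\int[(\psi U)^{\otimes n}]\,dU=\bigoplus_\lambda\sigma_\lambda\otimes\frac1{\dim\cK_\lambda}\otimes[\iota_\lambda]. \]
The channel measures $\lambda$, keeps the factor $\cH_\lambda$ and prepares the other factors.
\end{proof}

\section{Triangular approximation}

\subsection{The approximation spaces}

We call $f:\cK\to\cH$ triangular if its entries $f_{jk}=\ip{e_j}{fe_k}$ vanish for $j<k$ and are real for $j=k$. No condition is placed on its component in $\ker\rho_0$. For a finite $r\le\dim\cK$ put
\[ \cK_r:=\operatorname{span}(e_1,\ldots,e_r),\qquad\cH_r:=\cK_r\oplus\ker\rho_0, \]
and let $\Pi_r$ be the orthogonal projection onto $\cK_r$. Let $\h_r$ consist of the $f\in\h$ with $f=f\Pi_r$ and range in $\cH_r$. The approximation space $S_r$ is the real space of triangular elements of $\h_r$.

For $f\in\h_r$ define a skew-Hermitian matrix $A(f)$ on $\cK_r$ by
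\begin{equation}\label{defA}
A(f)_{jk}:=p_j^{-1/2}f_{jk}\quad(j<k),\qquad A(f)_{jj}:=ip_j^{-1/2}\im f_{jj}.
\end{equation}
Then $f-\psi_0A(f)\in S_r$. The real-linear map $f\mapsto\psi_0A(f)$ is the projection with kernel $S_r$ onto the directions in \eqref{gauge} that belong to $\h_r$.

\begin{definition}
The neighbourhood of $\psi_0$ of order $r$ and relative radius $\delta$ is
\[ \cF_r(\delta):=\{\psi=\psi_0+B\psi_0:\ B\in S_r,\ \norm B\le\delta,\ \norm\psi_2=1\}. \]
\end{definition}

Note that $\norm{\psi-\psi_0}_2\le\delta$ on $\cF_r(\delta)$.

\begin{remark}\label{chart}
Suppose that $\rho_0$ has rank $r$. Let $\rho$ be a state of rank $r$ whose compression to $\cK$ is invertible, with Cholesky decomposition $LL^*$. Then $\psi:=\rho|_\cK(L^*)^{-1}$ is triangular. Moreover $\psi\psi^*=\rho$, because the rank condition forces the Schur complement to vanish. Near $\rho_0$ the map $\rho\mapsto\psi$ is Lipschitz. So for small $\gamma$ all states of rank $r$ with $\norm{\rho-\rho_0}_{TV}\le\gamma$ are represented in $\cF_r(C\gamma)$, where $C$ depends only on a lower bound for $p_r$.
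\end{remark}

\subsection{Reduction to finite rank}

Let $\Delta^*(r,\delta)$ be the supremum of $\Delta_{\cF_r(\delta)}(\E_n,\G_n)$ over all integers $n\ge0$, all $\cH$ and all $\rho_0$ of rank $r$.

\begin{proposition}\label{reduction}
For any state $\rho_0$, any class $\cF$ of unit vectors in $\h$ and any finite $r\le\dim\cK$,
\[ \Delta_\cF(\E_n,\G_n)\le\Delta^*(r,\delta)+\delta+2\sqrt n\sup_{\psi\in\cF}\inf_{\varphi\in\cF_r(\delta)}\norm{\psi-\varphi}_2. \]
\end{proposition}

\begin{proof}
By \eqref{lip}, applied in both experiments, it suffices to consider $\cF=\cF_r(\delta)$. Put $q=p_1+\cdots+p_r$ and $\tilde\psi=q^{-1/2}\psi\Pi_r$. These are unit vectors in the neighbourhood of radius $\delta$ of $\tilde\psi_0$, which is the root of a state of rank $r$ on $\cH_r$. We mark the objects belonging to this reference state with a tilde.

The state $\rho_\psi$ is the direct sum of $q\rho_{\tilde\psi}$ and a known operator on $\cH_r^\perp$. Measure on each copy whether it lies in $\cH_r$, and discard it if not. This can be undone by inserting known states at random positions. Hence $\E_n$ is equivalent to observing $N\sim\text{Binomial}(n,q)$ and then $\tilde\E_N$.

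In $\G_n$ the shift $\sqrt{nq}(\tilde\psi-\tilde\psi_0)$ lies in $\h_r$. If $P$ is the projection onto $\cH_r$, the orthogonal projection of $X\psi_0$ onto $\h_r$ is $PXP\psi_0$. Thus $\tilde{\mathcal L}\subset\mathcal L$, and $\mathcal L$ projects into $\tilde{\mathcal L}$. It follows that $\tilde\cM\otimes1\subset\cM$, and that evaluating the vacuum state on the factor $\Gamma(\h_r^\perp)$ maps $\cM$ into $\tilde\cM$. These two maps show that $\G_n$ is equivalent to $\tilde\G_{nq}$.

The law of $N$ is known, so that \eqref{lip} gives
\[ \Delta_\cF(\E_n,\G_n)\le E\big[\Delta_\cF(\tilde\E_N,\tilde\G_{nq})\big]\le\Delta^*(r,\delta)+\delta\,E\big[|\sqrt N-\sqrt{nq}|\big]. \]
The last expectation is at most $E[|N-nq|]/\sqrt{nq}\le1$.
\end{proof}

\section{Mixed states}

\subsection{The general idea}

Let $\rho_0$ have rank $r$. The transitions of Section 2 lead from $\rho_\psi^{\otimes n}$ to the coherent vector $\Omega(\sqrt n\psi U)$. Its noise is exactly white, but the signal carries an unknown unitary $U$. We estimate $U$ from a small fraction $\eps$ of the signal and rotate back, which leaves $\Omega(\sqrt n\psi V)$ with an estimation error $V$. The displacement $\sqrt n\psi(V-1)$ is not small: its size is about $\eps^{-1/2}$. Its leading part, however, is of the form $\psi_0A$ with $A$ skew-Hermitian, and disappears on $\cM$ by \eqref{gauge}.

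The difficulty lies in the small eigenvalues. The $j$-th row of $U$ is observed at noise level $(\eps np_j)^{-1/2}$, so that some rows cannot be estimated at all. We therefore orthonormalise the observed rows by the Gram--Schmidt procedure, in the order of decreasing $p_j$. A poorly observed row then has no influence on the earlier ones, and the growth of the errors is compensated by the weights $\sqrt{p_j}$ in $\psi_0(V-1)$.

It remains to control the part that is quadratic in $V-1$. For this we introduce an intermediate level $r_0$. On entries $(j,k)$ with $\min(j,k)\le r_0$ the quadratic part is small because $np_{r_0}$ is large. On the other entries the signal is small because $np_{r_0+1}\delta^2$ is small, and there we replace the data by pure noise. No gap between $p_{r_0}$ and $p_{r_0+1}$ is required.

For the opposite direction we purify the Gaussian state at random. The price is a random displacement $\psi_0A$, which is absorbed by writing $\psi+\psi_0A\approx\psi e^A$.

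\subsection{The main result}

\begin{theorem}\label{main}
Let $\rho_0$ be any state on a separable Hilbert space and $\cF$ any class of unit vectors in $\h$. For all $n\ge1$, $\delta>0$ and finite $r\le\operatorname{rank}\rho_0$,
\[ \Delta_\cF(\E_n,\G_n)\lesssim r^2\delta^{1/3}+\sqrt n\sup_{\psi\in\cF}\inf_{\varphi\in\cF_r(\delta)}\norm{\psi-\varphi}_2. \]
In particular, $\Delta_{\cF_r(\delta)}(\E_n,\G_n)\lesssim r^2\delta^{1/3}$.
\end{theorem}

\begin{remark}
Since the constant is numerical, $\cH$, $\rho_0$ and $r$ may all vary with $n$. Asymptotic equivalence on $\cF_{r_n}(\delta_n)$ holds as soon as $r_n^6\delta_n\to0$. We do not claim that the exponents $2$ and $1/3$ are optimal.
\end{remark}

\begin{proof}
We may assume $\delta\le1/8$. By Proposition \ref{reduction} we may also assume that $\rho_0$ has rank $r$ and that $\cF=\cF_r(\delta)$. If $n\le\delta^{-4/3}$, then \eqref{lip} shows that both experiments are within $\sqrt n\delta\le\delta^{1/3}$ of an experiment not depending on the parameter. So let $n>\delta^{-4/3}\ge16$, and set
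\[ \eps:=\delta^{1/3},\quad\kappa:=\sqrt{1-\eps},\quad\Lambda:=r^2\delta^{-4/3},\quad r_0:=\#\{j\le r: np_j\ge\Lambda\}. \]
Split $\h=\h_{in}\oplus\h_{out}$, where $\h_{in}$ consists of the $r\times r$ matrices on $\cK$ and $\h_{out}$ of the operators with range in $\ker\rho_0$. Let $R$ be the orthogonal projection on $\h$ which deletes the entries $(j,k)$ with $r_0<j,k\le r$. On $\h_{in}$ it commutes with multiplication by $\psi_0$ and preserves skew-Hermitian matrices. For $\psi=\psi_0+B\psi_0$ and $h:=\sqrt n(\psi-\psi_0)$ we have
\begin{equation}\label{high}
\norm{h-Rh}_2\le\sqrt n\norm{B\psi_0(1-\Pi_{r_0})}_2\le\delta\sqrt{r\Lambda}.
\end{equation}
The intermediate states below are mixtures whose mixing laws may depend on $\psi$. The channels never depend on $\psi$ or on the unobserved mixing variables. By convexity we may bound the errors conditionally on these variables and then take expectations.

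\medskip\noindent{\bf From copies to a coherent state.}
Proposition \ref{purify} turns $\rho_\psi^{\otimes n}$ into a mixture of the states $[(\psi U)^{\otimes n}]$. Set aside $k=\lceil2\sqrt n\rceil$ copies. Keep a Poisson$(\sqrt n)$ number of these, which by Chebyshev's inequality is possible except with probability at most $n^{-1/2}$. Up to this error, (c) shows that we hold a mixture of the states
\[ [\Omega(n^{1/4}\psi U)]\otimes[(\psi U)^{\otimes(n-k)}], \]
the phase having been absorbed into $U$. Heterodyning the first factor on $\h_{in}$ gives $Y_0=\Pi_r\psi U+n^{-1/4}Z$. Let the unitary $U_0$ minimise $\norm{Y_0-\psi_0U_0}_2$. Comparison with $U$ yields $\norm{\psi_0(U-U_0)}_2\le2\delta+2n^{-1/4}\norm Z_2$.

Multiply the remaining copies by $U_0^*$ from the right. They become copies of $\varphi=\psi UU_0^*$, and $E[\norm{\varphi-\psi_0}_2]\le3\delta+2rn^{-1/4}$. Now draw an independent $N\sim\text{Poisson}(n)$ and apply $T_{n-k,N}$ from Proposition \ref{copies}. We have $E[|\sqrt N-\sqrt{n-k}|]\lesssim1$. Using (c) once more, we have produced a mixture of the states $[\Omega(\sqrt n\psi U)]$, $U$ unitary, with an error of order
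\begin{equation}\label{err1}
n^{-1/2}+\delta+rn^{-1/4}\lesssim r\delta^{1/3}.
\end{equation}

\medskip\noindent{\bf The Gram--Schmidt step.}
Fix $U$. By (a), split the component of $\Omega(\sqrt n\psi U)$ over $\h_{in}$ into two coherent vectors with amplitude factors $\sqrt\eps$ and $\kappa$. Amplifying the second restores $[\Omega(\sqrt n\psi U)]$ up to an error $\eps r^2$, by (d). Heterodyning the first gives
\[ Y=\Pi_r\psi U+(\eps n)^{-1/2}Z. \]
Write $\Pi_r\psi=C\psi_0$ with $C=1+\Pi_rB$. The matrix $C$ is lower triangular with positive diagonal, and $\norm{C^{-1}}\le2$. Thus
\[ Y=C\psi_0(1+F)U,\qquad F:=(\eps n)^{-1/2}\psi_0^{-1}C^{-1}ZU^*. \]
Almost surely $1+F=LQ$ with a unique unitary $Q$ and a unique lower triangular $L$ with positive diagonal. Since $C\psi_0L$ is of the same type as $L$, the Gram--Schmidt procedure applied to the rows of $Y$ returns $QU$. Multiplying by $(QU)^*$ from the right, we obtain $[\Omega(\sqrt n\psi V)]$ with $V:=Q^*$. Put
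\[ w:=\sqrt n\norm{\psi_0(V-1)}_2=\sqrt n\norm{\psi_0(Q-1)}_2. \]
Proposition \ref{GS} below gives
\begin{equation}\label{w}
E[w^2]\lesssim rn\,E[\norm{\psi_0F}_2^2]\lesssim r^3/\eps.
\end{equation}

\medskip\noindent{\bf The two levels.}
Translate by $-\sqrt n\psi_0$, apply the projection $R$ as in (a), and restrict to $\cM$. The result is $\omega_g$ with
\[ g=Rh+\sqrt nR\big(\psi(V-1)\big). \]
Let $D:=(V-1)(V-1)^*=2-V-V^*$, and let $D_-$ be its lower triangular part with the diagonal halved, so that $D=D_-+D_-^*$. Then
\[ \psi(V-1)=B\psi_0(V-1)-\psi_0D_-+\tfrac12\psi_0\big(V-V^*+D_--D_-^*\big). \]
The last bracket is skew-Hermitian, and remains so after applying $R$. By \eqref{gauge} this term may be omitted. The first term has norm at most $\delta w/\sqrt n$. The matrix $R(\psi_0D_-)$ is supported in the first $r_0$ columns. It vanishes if $r_0=0$, and otherwise
\[ \norm{R(\psi_0D_-)}_2\le\norm{\psi_0D\Pi_{r_0}}_2\le\norm{\psi_0(V-1)}_2\norm{\Pi_{r_0}(V-1)}_2\le\frac{w^2}{n\sqrt{p_{r_0}}}. \]
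Together with \eqref{lip}, \eqref{high} and \eqref{w} this shows
\[ E\big[\norm{\omega_g-\omega_h}_{TV}\big]\lesssim\delta\sqrt{r\Lambda}+\frac{\delta r^{3/2}}{\sqrt\eps}+\frac{r^3}{\eps\sqrt\Lambda}\lesssim r^2\delta^{1/3}. \]
Adding \eqref{err1} and the amplification error $\eps r^2$, we have bounded the deficiency of $\E_n$ with respect to $\G_n$.

\medskip\noindent{\bf From white noise to copies.}
As $\psi_0$ is invertible on $\cK$, we have $\mathcal L=\mathcal L_{in}\oplus\h_{out}$ with $\mathcal L_{in}=\{X\psi_0:X=X^*\text{ on }\cK\}$. Hence $\cM$ is the tensor product of the algebra $\cM_{in}$ generated by $W(\mathcal L_{in})$ and the algebra of all bounded operators on $\Gamma(\h_{out})$. On the second factor $\omega_h$ is already coherent. On the first we apply Proposition \ref{gausspur} below, followed by the amplifier. Up to an error $\eps r^2$, this gives the mixture over $Z\in\h_{in}$ of the states $[\Omega(h+\eps^{-1/2}\psi_0A(Z))]$.

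Apply $R$ and translate by $\sqrt n\psi_0$. We arrive at $[\Omega(g')]$, where
\[ g'=\sqrt n(\psi+\psi_0A)-(h-Rh),\qquad A:=(\eps n)^{-1/2}R(A(Z)). \]
The matrix $A$ is skew-Hermitian. For $j\le k$ its entry $A_{jk}$ vanishes unless $j\le r_0$, and $|A_{jk}|\le(\eps np_j)^{-1/2}|Z_{jk}|$ by \eqref{defA}. Because $p_k\le p_j$,
\[ \norm A_2^2\le\frac{2\norm Z_2^2}{\eps\Lambda},\qquad n\norm{\psi_0A}_2^2\le\frac{2\norm Z_2^2}\eps. \]
The unit vector $\varphi:=\psi e^A$ is a purification of $\rho_\psi$, and
\[ \varphi-\psi-\psi_0A=B\psi_0A\int_0^1e^{tA}\,dt+\psi_0A^2\int_0^1(1-t)e^{tA}\,dt. \]
The right-hand side has norm at most $\norm{\psi_0A}_2(\delta+\norm A_2)$. With \eqref{high} we conclude
\[ E\big[\norm{g'-\sqrt n\varphi}_2\big]\lesssim\delta\sqrt{r\Lambda}+\frac{\delta r}{\sqrt\eps}+\frac{r^2}{\eps\sqrt\Lambda}\lesssim r^2\delta^{1/3}. \]
At this cost we may assume that we hold $[\Omega(\sqrt n\varphi)]$. Count its particles, obtaining $N\sim\text{Poisson}(n)$, and apply $T_{N,n}$. The mean distance from $[\varphi^{\otimes n}]$ is of order
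\[ E[\norm{\varphi-\psi_0}_2]\le\delta+E[\norm{\psi_0A}_2]\lesssim\delta+r(\eps n)^{-1/2}\lesssim r\delta^{1/2}. \]
Finally, the partial trace maps $[\varphi^{\otimes n}]$ to $\rho_\psi^{\otimes n}$ for every value of $Z$. This bounds the second deficiency.
\end{proof}

\subsection{Consequences}

For a fixed state of finite rank, the condition on the radius in Theorem \ref{main} is exact.

\begin{corollary}\label{iff}
Let $\rho_0$ have finite rank $r$ and let $\dim\cH\ge2$. Then $\E_n$ and $\G_n$ are asymptotically equivalent on $\cF_r(\delta_n)$ if and only if $\delta_n\to0$.
\end{corollary}

\begin{proof}
It remains to show $\liminf_n\Delta_{\cF_r(\delta)}(\E_n,\G_n)>0$ for fixed $\delta>0$. If $r=1$, let $e_2$ be a unit vector in $\ker\rho_0$ and $p_2=0$. Put $q=\sqrt{p_2}$ and $m=p_1+p_2$. Let $\psi(\theta)$ agree with $\psi_0$ except that $\psi(\theta)e_1=ae_1+be^{i\theta}e_2$, where $a,b>0$ and $a^2+b^2=p_1$. For small $b$ all $\psi(\theta)$ lie in $\cF_r(\delta)$. With $\theta_n=1/(b\sqrt n)$ we have $\sqrt n(\psi(\theta_n)-\psi(0))\to u:=ie_2e_1^*$.

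In $\G_n$, measure $\Phi(X\psi_0)$ with $X=ie_2e_1^*-ie_1e_2^*$. Under $\psi(0)$ and $\psi(\theta_n)$ the outcome is normal with variance $m$, and the difference of the means tends to $2\sqrt{p_1}$. The Hellinger affinity of the two laws tends to $\exp(-p_1/(2m))$.

For $\E_n$ consider the skew-Hermitian matrix
\[ A=-\frac im\begin{pmatrix}b&q\\q&-b\end{pmatrix},\qquad\text{for which}\qquad
u+\psi(0)A=-\frac im\begin{pmatrix}ab&aq\\-a^2&0\end{pmatrix}. \]
Here $A$ is extended by zero if $r>2$. If $r=1$, we take $A=-ib/m$ and keep only the first column on the right. In all cases $\norm{u+\psi(0)A}_2^2=a^2/m$. The purifications $\psi(0)$ and $\varphi_n:=\psi(\theta_n)e^{A/\sqrt n}$ therefore satisfy
\[ |\ip{\psi(0)}{\varphi_n}|^n\ge\big(1-\tfrac12\norm{\varphi_n-\psi(0)}_2^2\big)^n\to\exp(-a^2/(2m)). \]
By the Cauchy--Schwarz inequality, the left-hand side bounds from below the Hellinger affinity of the two outcome laws of any measurement in $\E_n$. The affinity is uniformly continuous in total variation and $a^2<p_1$. So no sequence of measurements in $\E_n$ reproduces the two normal laws, even along a subsequence.
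\end{proof}

Next we obtain strong local asymptotic normality at an arbitrary state. We extend the elements of $\h$ by zero on $\ker\rho_0$. A model $(\rho_\theta)$, with $\theta$ in a neighbourhood of $0\in\mathbb R^k$, is called differentiable in quadratic mean if there are Hilbert--Schmidt operators $\varphi_\theta$ on $\cH$ and $u_1,\ldots,u_k\in\h$ with
\[ \varphi_\theta\varphi_\theta^*=\rho_\theta,\qquad\norm{\varphi_\theta-\psi_0-u(\theta)}_2=o(|\theta|),\qquad u(\theta):=\textstyle\sum_i\theta_iu_i. \]
For diagonal states and $\varphi_\theta=\rho_\theta^{1/2}$ this is Le Cam's classical condition. By Remark \ref{chart} it holds for every model of constant finite rank that is differentiable in trace norm.

\begin{corollary}\label{lan}
If $(\rho_\theta)$ is differentiable in quadratic mean, then for every $M>0$ the Le Cam distance between $(\rho_{t/\sqrt n}^{\otimes n})_{|t|\le M}$ and the Gaussian shift $(\omega_{u(t)})_{|t|\le M}$ tends to zero.
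\end{corollary}

\begin{proof}
From $\norm{\varphi_\theta}_2=1$ we get $\re\ip{\psi_0}{u_i}=0$. The union of the spaces $\h_r$ is dense in $\h$. Given $\eta>0$, we can thus find $r$ and a linear map $v:\mathbb R^k\to\h_r$ with $\re\ip{\psi_0}{v(t)}=0$ and $\norm{u(t)-v(t)}_2\le\eta$ for $|t|\le M$. By \eqref{defA}, $v(t)=B_t\psi_0+\psi_0A_t$ with $B_t\in S_r$ and $A_t$ skew-Hermitian, both linear in $t$.

Since $\re\ip{\psi_0}{B_t\psi_0}=0$, the vector $\psi_0+n^{-1/2}B_t\psi_0$ is normalised by multiplying its first $r$ columns by a factor $1+O(1/n)$. Call the result $\psi_{t,n}$. Uniformly in $|t|\le M$, we have $\psi_{t,n}\in\cF_r(O(n^{-1/2}))$ and
\begin{align*}
\sqrt n\norm{\varphi_{t/\sqrt n}-\psi_{t,n}e^{A_t/\sqrt n}}_2&\le\eta+o(1),\\
\norm{u(t)-\sqrt n(\psi_{t,n}-\psi_0)-\psi_0A_t}_2&\le\eta+o(1).
\end{align*}
Inequality \eqref{lip} is equally valid for square roots defined on all of $\cH$. Together with \eqref{gauge} and Theorem \ref{main} it bounds the limit superior of the Le Cam distance by $2\eta$.
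\end{proof}

For a nonparametric statement, let $\rho_0$ be faithful with $\dim\cH=\infty$. The Sobolev class $\cF_S(s,M,\delta)$ consists of the unit vectors $\psi=\psi_0+B\psi_0$ with $B$ triangular, $\norm B\le\delta$ and
\[ \sum_{j\ge k}j^{2s}|(\psi-\psi_0)_{jk}|^2\le M^2. \]
The last condition holds, for a suitable $M$, whenever the moments $\sum_jj^{2s}\ip{e_j}{\rho e_j}$ of $\rho=\rho_\psi$ and $\rho=\rho_0$ are bounded.

\begin{corollary}\label{sobolev}
If $\delta_n=o(n^{-3/s})$, then $\E_n$ and $\G_n$ are asymptotically equivalent on $\cF_S(s,M,\delta_n)$.
\end{corollary}

For $s>6$ the admissible radius exceeds the parametric scale $n^{-1/2}$ by a power of $n$. We do not know the smallest regularity for which this is possible.

\begin{proof}
Let $\delta\le1/2$, and let $r$ be so large that $\norm{\Pi_r\psi_0}_2^2\ge1/2$. For $\psi\in\cF_S(s,M,\delta)$ put
\[ \varphi:=c\,\Pi_r\psi+(1-\Pi_r)\psi_0,\qquad c:=\norm{\Pi_r\psi_0}_2/\norm{\Pi_r\psi}_2. \]
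Triangularity gives $\Pi_r\psi=(1+\Pi_rB\Pi_r)\Pi_r\psi_0$. Hence $|c-1|\le2\delta$ and $\varphi\in\cF_r(4\delta)$. Let $b:=\norm{(1-\Pi_r)(\psi-\psi_0)}_2\le Mr^{-s}$. Since $\psi$ and $\psi_0$ are unit vectors, the squared norms of $\Pi_r\psi$ and $\Pi_r\psi_0$ differ by at most $2b$, and the norms by at most $3b$. Thus $\norm{\psi-\varphi}_2\le4b$. Theorem \ref{main} yields a bound of order $r^2\delta_n^{1/3}+M\sqrt nr^{-s}$, which tends to zero if $rn^{-1/(2s)}\to\infty$ slowly enough.
\end{proof}

Corollary \ref{iff} shows that $\G_n$, with one fixed reference state, is not a global approximation. A global statement does hold if the reference state is chosen by a pilot estimator, as in the localisation argument of Nussbaum (1996). Let $\mathcal C$ be a set of states of rank $r$ which is compact in trace norm. Let $\hat\rho_n$ be an estimator with finitely many values in $\mathcal C$, based on $\lfloor\sqrt n\rfloor$ copies and uniformly consistent on $\mathcal C$. In the compound experiment $\hat\G_n$ we observe $\hat\rho_n$, and then the state of $\G_n$ for the reference state $\hat\rho_n$ and the root $\psi$ of $\rho$ from Remark \ref{chart}. If this root is undefined, we take $\psi=\psi_0$.

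\begin{corollary}
The experiments $(\rho^{\otimes n})_{\rho\in\mathcal C}$ and $\hat\G_n$ are asymptotically equivalent.
\end{corollary}

\begin{proof}
The $r$-th eigenvalue is bounded away from zero on $\mathcal C$. By Remark \ref{chart} there is a sequence $\delta_n\to0$ such that $\psi\in\cF_r(\delta_n)$ with probability tending to one, uniformly on $\mathcal C$. Conditionally on $\hat\rho_n$, Theorem \ref{main} converts the Gaussian state into $n$ copies. Conversely, compute $\hat\rho_n$ from $m=\lfloor\sqrt n\rfloor$ copies and convert the others into $\G_{n-m}$. The shifts in $\G_{n-m}$ and $\G_n$ differ by at most $(\sqrt n-\sqrt{n-m})\delta_n\le\delta_n$.
\end{proof}

\subsection{Technical results}

Two propositions remain to be proved. In both, $\rho_0$ has rank $r$ and the notation is that of the proof of Theorem \ref{main}. The first is responsible for the uniformity in the spectrum.

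\begin{proposition}\label{GS}
Let $1+F=LQ$ be an $r\times r$ matrix, with $Q$ unitary and $L$ lower triangular with positive diagonal. Then
\[ \norm{\psi_0(Q-1)}_2^2\lesssim r\norm{\psi_0F}_2^2. \]
\end{proposition}

\begin{proof}
Let $I_j$, $F_j$, $Q_j$ consist of the first $j$ rows of $1$, $F$, $Q$, and let $L_j$ be the leading $j\times j$ block of $L$. Triangularity gives $I_j+F_j=L_jQ_j$. We claim that
\begin{equation}\label{rows}
\norm{Q_j-I_j}_2^2\lesssim r\norm{F_j}_2^2,\qquad j=1,\ldots,r.
\end{equation}
If $\norm{F_j}_2>1/4$, this follows from $\norm{Q_j-I_j}_2^2\le4r$. Otherwise $L_jL_j^*=1+G$, where
\[ G=I_jF_j^*+F_jI_j^*+F_jF_j^*,\qquad\norm G_2\le\tfrac94\norm{F_j}_2\le\tfrac9{16}. \]
We use the standard perturbation argument for the Cholesky factor $L(t)$ of $1+tG$, $t\in[0,1]$. Both $L(t)$ and its inverse have norm at most $2$. The matrix $L(t)^{-1}L'(t)$ is lower triangular with real diagonal, and its sum with its adjoint is $L(t)^{-1}G(L(t)^*)^{-1}$. Therefore $\norm{L'(t)}_2\le8\norm G_2$ and $\norm{L_j-1}_2\lesssim\norm{F_j}_2$. Now \eqref{rows} follows from $Q_j-I_j=L_j^{-1}(F_j-(L_j-1)I_j)$.

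With $p_{r+1}:=0$, all differences $p_j-p_{j+1}$ are nonnegative. Summation by parts gives
\[ \norm{\psi_0(Q-1)}_2^2=\sum_{j=1}^r(p_j-p_{j+1})\norm{Q_j-I_j}_2^2\lesssim r\sum_{j=1}^r(p_j-p_{j+1})\norm{F_j}_2^2=r\norm{\psi_0F}_2^2.\qedhere \]
\end{proof}

The second is a counterpart of Proposition \ref{purify} for Gaussian shifts.

\begin{proposition}\label{gausspur}
For $\eps\in(0,1)$ and $\kappa=\sqrt{1-\eps}$ there is a channel which, for every triangular $h\in\h_{in}$, maps the state $\omega_h$ on $\cM_{in}$ to the state
\[ E\Big[\big[\Omega\big(\kappa h+\kappa\eps^{-1/2}\psi_0A(Z)\big)\big]\Big] \]
on $\Gamma(\h_{in})$.
\end{proposition}

\begin{proof}
Regard $\h_{in}$ as a real Hilbert space with scalar product $\re\ip\cdot\cdot$. The subspaces $\mathcal L_{in}$ and $\mathcal T:=\{\psi_0A:A^*=-A\}$ are orthogonal and both have real dimension $r^2$. Hence $\mathcal L_{in}=\mathcal T^\perp$. Let $P^\top$ be the real adjoint of the projection $Pf:=\psi_0A(f)$ onto $\mathcal T$, and write
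\[ f=f_1+f_2,\qquad f_2:=P^\top f. \]
For $t\in\mathcal T$ we have $\re\ip{f_1}t=\re\ip f{t-Pt}=0$, so that $f_1\in\mathcal L_{in}$. For triangular $h$ we have $\re\ip{f_2}h=\re\ip f{Ph}=0$.

With a bar denoting entrywise conjugation, define on $\Gamma(\h_{in})^{\otimes3}$
\[ \pi(f):=W(\kappa f_1)\otimes W\big(\eps^{1/2}f_1+\eps^{-1/2}f_2\big)\otimes W\big(\kappa\eps^{-1/2}\bar f_2\big). \]
Conjugation reverses the sign of $\im\ip\cdot\cdot$, and
\[ \kappa^2\im\ip{f_1}{g_1}+\im\ip{\eps^{1/2}f_1+\eps^{-1/2}f_2}{\eps^{1/2}g_1+\eps^{-1/2}g_2}-\frac{\kappa^2}\eps\im\ip{f_2}{g_2}=\im\ip fg. \]
So $\pi$ is a strongly continuous representation of the relations \eqref{weyl} over the finite-dimensional space $\h_{in}$. By the Stone--von Neumann theorem it is a multiple of the Fock representation. Thus $W(f)\mapsto\pi(f)$ extends to a normal unital $*$-homomorphism on all bounded operators on $\Gamma(\h_{in})$. Evaluating the vacuum state on the last two factors gives a normal, unital, completely positive map. Its range lies in $\cM_{in}$ because $f_1\in\mathcal L_{in}$.

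By \eqref{char}, the associated channel maps $\omega_h$ to the state whose value at $W(f)$ is
\begin{multline*}
\exp\Big(2i\kappa\re\ip{f_1}h-\frac{\kappa^2}2\norm{f_1}_2^2-\frac12\norm{\eps^{1/2}f_1+\eps^{-1/2}f_2}_2^2-\frac{\kappa^2}{2\eps}\norm{f_2}_2^2\Big)\\
=\exp\Big(2i\kappa\re\ip fh-\frac12\norm f_2^2-\frac{\kappa^2}\eps\norm{f_2}_2^2\Big).
\end{multline*}
Since $E[\exp(2i\kappa\eps^{-1/2}\re\ip f{PZ})]=\exp(-\kappa^2\eps^{-1}\norm{f_2}_2^2)$, the asserted mixture takes the same value at $W(f)$. Normal states are determined by these values.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}\small
\item Barbour, A. D. and Hall, P. (1984). On the rate of Poisson convergence. {\it Math. Proc. Cambridge Philos. Soc.} 95, 473--480.
\item Brown, L. D., Cai, T. T., Low, M. G. and Zhang, C.-H. (2002). Asymptotic equivalence theory for nonparametric regression with random design. {\it Ann. Statist.} 30, 688--707.
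\item Brown, L. D. and Low, M. G. (1996). Asymptotic equivalence of nonparametric regression and white noise. {\it Ann. Statist.} 24, 2384--2398.
\item Butucea, C., Gu\c t\u a, M. and Nussbaum, M. (2018). Local asymptotic equivalence of pure states ensembles and quantum Gaussian white noise. {\it Ann. Statist.} 46, 3676--3706.
\item Fujiwara, A. and Yamagata, K. (2023). Efficiency of estimators for locally asymptotically normal quantum statistical models. {\it Ann. Statist.} 51, 1159--1182.
\item Gu\c t\u a, M. and Jen\v cov\'a, A. (2007). Local asymptotic normality in quantum statistics. {\it Comm. Math. Phys.} 276, 341--379.
\item Gu\c t\u a, M. and Kahn, J. (2006). Local asymptotic normality for qubit states. {\it Phys. Rev. A} 73, 052108.
\item Holevo, A. S. (2012). {\it Quantum Systems, Channels, Information}. De Gruyter, Berlin.
\item Kahn, J. and Gu\c t\u a, M. (2009). Local asymptotic normality for finite dimensional quantum systems. {\it Comm. Math. Phys.} 289, 597--652.
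\item Lahiry, S. and Nussbaum, M. (2024). Minimax estimation of low-rank quantum states and their linear functionals. {\it Bernoulli} 30, 610--635.
\item Nussbaum, M. (1996). Asymptotic equivalence of density estimation and Gaussian white noise. {\it Ann. Statist.} 24, 2399--2430.
\item Parthasarathy, K. R. (1992). {\it An Introduction to Quantum Stochastic Calculus}. Birkh\"auser, Basel.
\item Pelecanos, A., Spilecki, J., Tang, E. and Wright, J. (2025). Mixed state tomography reduces to pure state tomography. Preprint.
\item Rei\ss, M. (2008). Asymptotic equivalence for nonparametric regression with multivariate and random design. {\it Ann. Statist.} 36, 1957--1982. Preprint version 2006.
\item Tang, E., Wright, J. and Zhandry, M. (2025). Conjugate queries can help. Preprint.
\item Yamagata, K., Fujiwara, A. and Gill, R. D. (2013). Quantum local asymptotic normality based on a new quantum likelihood ratio. {\it Ann. Statist.} 41, 2197--2217.
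\end{list}
\end{document}
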